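\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\QED}{\ \ Q.E.D.\par\medskip}

\begin{document}

\title{A gluing proof of the Poincar\'e-Hopf type formula\\ for Chern character numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Li and Zhang expressed the difference of the Chern character numbers of two complex vector bundles, isomorphic away from finitely many points, as a sum of local degrees. We deduce their formula from one identity between singular cycles. The only property of the Chern character that enters is its naturality.
\end{abstract}

\section{Introduction and the statement of the theorem}

Throughout, $M$ is a smooth oriented closed manifold with $\dim M=2n\geq 2$, and $v:E_+\to E_-$ is a smooth homomorphism of complex vector bundles over $M$. Write $Z(v)$ for the locus where $v$ fails to be invertible.

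\head{Basic Assumption 1.0.} $Z(v)$ is finite.

\medskip
Surround the points $p\in Z(v)$ by small, pairwise disjoint, closed coordinate balls $B_p$, and let $v_p$ be the restriction of $v$ to $\partial B_p$. Two copies $B_p^+$, $B_p^-$ of $B_p$, joined along their boundaries, form a $2n$-sphere $\Sigma_p$. Place $E_\pm|_{B_p}$ over $B_p^\pm$ and identify the two along the equator by $v_p$. This gives a vector bundle $E_{v(p)}$ over $\Sigma_p$. As in \cite[footnote 1]{FLZ}, the local degree is
\[
\deg(v_p)=\left\langle \ch\left(E_{v(p)}\right),[\Sigma_p]\right\rangle. \tag{1.1}
\]
We orient $\Sigma_p$ so that $B_p^+$ carries $(-1)^{n-1}$ times the orientation of $M$.\footnote{The definition in \cite{FLZ} leaves this orientation unspecified. Our choice is the one for which Clifford multiplication has degree $-1$, as it does in \cite[(3.16)]{FLZ}. See Example 3.2 and Remark 3.3.}

The purpose of this note is to give a short proof of the following result.

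\head{Theorem 1.1.} (Feng-Li-Zhang \cite[Theorem 1.1]{FLZ}) {\it If the Basic Assumption 1.0 is satisfied, then}
\[
\left\langle \ch(E_+)-\ch(E_-),[M]\right\rangle=(-1)^{n-1}\sum_{p\in Z(v)}\deg(v_p). \tag{1.2}
\]

Feng, Li and Zhang used (1.2) to answer a question of Jacobowitz \cite{J} on complex vector fields. Their proof makes $v$ unitary on each $\partial B_p$, transgresses the Chern character form of a Quillen superconnection \cite{Q}, and passes to a limit. The resulting boundary integrals are then evaluated, and identified with degrees by a result of Getzler \cite{G}. Lin \cite{L} extended this method to singularities along certain spheres. Chen \cite[Lemma 1 and Corollary 1]{C} replaced the superconnection by a cut-off of the connection $v^{-1}\nabla^{E_-}v$. That argument still needs a transgression, the evaluation of a boundary integral, and the integral formula for the degree. Related residue formulas are due to Nair \cite{Na}.

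The proof below needs none of these steps. We glue $E_+$ and $E_-$ into one bundle over one space, and observe that the two sides of (1.2) are the values of its Chern character on the same cycle.

The gluing idea is classical. Two copies of a space joined along a subspace appear in the difference bundle construction of Atiyah, Bott and Shapiro \cite[Part II]{ABS}. The closest antecedents are the generalized Riemann-Hurwitz formulas of Ng\^o Van Qu\^e \cite{Ng} and of Gitler, Glazebrook and Verjovsky \cite{GGV}. There, characteristic numbers of two bundles are compared by clutching them over the double of a tubular neighborhood; see also \cite[\S 2.2]{GV1} and \cite[\S 2.3]{GV2}. What this note adds is the observation that, with this idea, all of Theorem 1.1 comes down to the cancellation of one chain. No result of those papers is used, nor are relative $K$-groups or the relative Chern character.

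Section 2 contains the whole proof. Section 3, on which the proof does not depend, compares (1.1) with the integral expression for the degree.

\section{A proof of Theorem 1.1 by gluing}

We use the naturality $\ch(f^*E)=f^*\ch(E)$ of the Chern character in rational singular cohomology, and two basic facts on a compact oriented manifold $W$ (cf. \cite[\S 3.3]{H}). A class in $H_{\dim W}(W,\partial W;{\bf Z})$ is the fundamental class $[W,\partial W]$ as soon as it induces the orientation at one interior point of each component; and $\partial[W,\partial W]=[\partial W]$.

Let $M_1$ be the complement in $M$ of the interiors of the balls $B_p$. Let $X$ be the space obtained from two copies of $M$ by identifying them along $M_1$, and let $j_\pm:M\to X$ be the two inclusions. Thus
\[
j_+=j_-\ \text{ on } M_1,\qquad j_+(B_p)\cup j_-(B_p)=B_p^+\cup B_p^-=\Sigma_p. \tag{2.1}
\]

\head{Lemma 2.1.} {\it There is a vector bundle $E$ over $X$ with $j_\pm^*E\cong E_\pm$ and $E|_{\Sigma_p}\cong E_{v(p)}$ for all $p\in Z(v)$.}

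\head{Proof.} Place $E_\pm$ over $j_\pm(M)$ and identify each $e\in E_+|_{M_1}$ with $ve$. The restrictions are as stated by construction, so only local triviality along $M_1$ has to be checked. If $(e_k)$ is a frame of $E_+$ over an open set $U\subset M\setminus Z(v)$, then $(ve_k)$ is a frame of $E_-$ over $U$. The two fit together to trivialize $E$ over the open set $j_+(U)\cup j_-(U)$.\QED

\head{Lemma 2.2.} {\it In $H_{2n}(X;{\bf Z})$ one has}
\[
j_{+*}[M]-j_{-*}[M]=(-1)^{n-1}\sum_{p\in Z(v)}[\Sigma_p]. \tag{2.2}
\]

\head{Proof.} Let $c$ be a singular chain representing $[M_1,\partial M_1]$. Then $\partial c=-\sum_p a_p$, where $a_p$ represents $[\partial B_p]$. The cone $b_p$ over $a_p$ in the ball $B_p$ satisfies $\partial b_p=a_p$, and so represents $[B_p,\partial B_p]$. The cycle $z=c+\sum_p b_p$ induces the orientation at the interior points of $M_1$, hence represents $[M]$.

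By (2.1) we have $j_{+*}c=j_{-*}c$. Therefore
\[
j_{+*}z-j_{-*}z=\sum_{p\in Z(v)}\left(j_{+*}b_p-j_{-*}b_p\right).
\]
The summand at $p$ is a cycle in $\Sigma_p$, since $a_p$ lies in $M_1$. Inside $B_p^+$ it induces the orientation of $M$, so it represents $(-1)^{n-1}[\Sigma_p]$.\QED

Now evaluate $\ch(E)$ on both sides of (2.2). By Lemma 2.1 and naturality, the result is (1.2). This proves Theorem 1.1.\QED

The complementary statement \cite[Lemma 2.3]{FLZ} follows from the same identity.

\head{Corollary 2.3.} {\it If the Basic Assumption 1.0 is satisfied and $\alpha\in H^k(M;{\bf C})$ with $k>0$, then}
\[
\left\langle \alpha\left(\ch(E_+)-\ch(E_-)\right),[M]\right\rangle=0. \tag{2.3}
\]

\head{Proof.} Let $\pi:X\to M$ be the map with $\pi j_\pm={\rm Id}_M$. It sends $\Sigma_p$ into the contractible set $B_p$, so $\pi^*\alpha$ vanishes on $\Sigma_p$. Evaluating $\pi^*\alpha\cdot\ch(E)$ on (2.2) gives (2.3).\QED

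\head{Remark 2.4.} The proof applies unchanged when $v$ is only continuous. It also applies when $\ch$ is replaced, in both (1.1) and (1.2), by any characteristic class with any coefficients.

\section{An integral formula for the local degree}

Fix $p\in Z(v)$ and trivialize $E_\pm$ over $B_p$, so that $v_p$ becomes a smooth map $g:\partial B_p\to GL_r({\bf C})$. We orient $\partial B_p$ by putting the outward normal first, and multiply matrix-valued forms in the ordinary, ungraded way. The next formula is well known (compare \cite[\S 1]{G}). We include the standard computation so that the signs can be checked.

\head{Proposition 3.1.} {\it The degree (1.1) is given by}
\[
\deg(v_p)=\left(\frac{\sqrt{-1}}{2\pi}\right)^{n}\frac{(n-1)!}{(2n-1)!}\int_{\partial B_p}\tr\left[\left(g^{-1}dg\right)^{2n-1}\right]. \tag{3.1}
\]

\head{Proof.} View $\Sigma_p$ as a round sphere, and extend $g$ constantly along the meridians to the complement of the poles. It is then a smooth transition function for $E_{v(p)}$. Put $\theta=g^{-1}dg$. One has $d\theta=-\theta^2$, and $\theta^{2n}=0$ because $\theta$ is pulled back from the equator.

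Let $\rho$ be a smooth radial function on $B_p^+$, equal to $0$ near the center and to $1$ near the boundary. Since $g^{-1}\circ d\circ g=d+\theta$, the connections $d+\rho\theta$ over $B_p^+$ and $d$ over $B_p^-$ define a connection on $E_{v(p)}$. Its curvature $R$ vanishes on $B_p^-$, while on $B_p^+$,
\[
R=d\rho\wedge\theta-\rho(1-\rho)\theta^2,\qquad
R^n=(-1)^{n-1}n\,\rho^{n-1}(1-\rho)^{n-1}\,d\rho\wedge\theta^{2n-1}.
\]
By Chern-Weil theory, (1.1) is the integral of $\frac1{n!}\big(\frac{\sqrt{-1}}{2\pi}\big)^n\tr[R^n]$ over $\Sigma_p$. The orientation of $B_p^+$ cancels the factor $(-1)^{n-1}$, and $\int_0^1\rho^{n-1}(1-\rho)^{n-1}d\rho=((n-1)!)^2/(2n-1)!$. This gives (3.1).\QED

We can now check that our normalization is the one used for vector fields in \cite{FLZ}.

\head{Example 3.2.} Let $c(\cdot)$ be the Clifford action of ${\bf R}^{2n}$ on the spinor space $S_+\oplus S_-$, with the conventions of \cite{LM}. Thus $c(x)^2=-|x|^2$, $\dim S_\pm=2^{n-1}$, and $(\sqrt{-1})^nc(e_1)\cdots c(e_{2n})=\pm1$ on $S_\pm$ for every oriented orthonormal basis. Take $g(x)=\sqrt{-1}\,c(x):S_+\to S_-$ on the unit sphere, whose volume form we denote by $\omega$.

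At a given point $x$, choose the basis with $e_1=x$ and put $\gamma=\sum_{k\geq2}c(e_k)\,dx_k$. Then $\theta=-c(e_1)\gamma$ and $\theta^2=\gamma^2$. Hence $\theta^{2n-1}=-(2n-1)!\,c(e_1)\cdots c(e_{2n})\,\omega$, and
\[
\tr_{S_+}\left[\theta^{2n-1}\right]=-2^{n-1}(2n-1)!\,(\sqrt{-1})^{-n}\,\omega. \tag{3.2}
\]
Since $\int\omega=2\pi^n/(n-1)!$, formula (3.1) gives the degree $-1$, in agreement with \cite[(3.16)]{FLZ}.

\head{Remark 3.3.} Read with the conventions of this section, the formulas \cite[(3.11) and (3.13)]{FLZ} differ from (3.1) and (3.2) by a factor $(-1)^n$ each. The two factors cancel in \cite[(3.16)]{FLZ}. For odd $n$ it is (3.1) that must be used in (1.2). For instance, let $M={\bf C}P^1$, let $E_+$ be the trivial line bundle, and let $v$ be a nonzero holomorphic section of $E_-={\cal O}(1)$. The left side of (1.2) is $-1$, and at the single zero of $v$ formula (3.1) gives $\frac{\sqrt{-1}}{2\pi}\oint dz/z=-1$.

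Combining (1.2) and (3.1), one obtains a form of the theorem in which no orientation of $\Sigma_p$ appears:
\[
\left\langle \ch(E_+)-\ch(E_-),[M]\right\rangle
=-\frac{(n-1)!}{(2\pi\sqrt{-1})^n\,(2n-1)!}\sum_{p\in Z(v)}\int_{\partial B_p}\tr\left[\left(v_p^{-1}dv_p\right)^{2n-1}\right].
\]

\end{document}
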